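\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Xcan}{X_{\mathrm{can}}}

\begin{document}

\title[Horikawa surfaces via quadrics]{Horikawa Surfaces in Arbitrary Characteristic\\ via a Count of Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Noether's inequality and of the classification of
Horikawa surfaces in arbitrary characteristic.
It uses no form of Clifford's theorem, of Bertini's theorem or of Kodaira
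vanishing, and it makes no distinction between separable and inseparable maps.
We then recover Liedtke's theorems on existence, deformation and lifting of
these surfaces from one dimension count.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

The canonical map of a hyperelliptic curve is a double cover of a rational
normal curve, that is, of a curve of minimal degree.
For surfaces, the same phenomenon occurs at the boundary of Noether's inequality
$$
K_X^2\,\geq\,2p_g-4\,.
$$
Minimal surfaces of general type that attain equality are called
\emph{Horikawa surfaces}.
Enriques \cite{En} and Horikawa \cite{Hor} classified them over the complex
numbers, and Liedtke \cite{L1} extended both the inequality and the
classification to all characteristics.
The purpose of this article is a simpler proof of his result.

\begin{MainTheorem}[Theorems \ref{noether}, \ref{degreetwo} and \ref{classification}]
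Let $X$ be a minimal surface of general type over an algebraically closed field.
Then $K_X^2\geq2p_g-4$.
If equality holds, then $|K_X|$ has no base points and defines a morphism of
degree $2$ onto a surface $S\subseteq\PP^{p_g-1}$ of degree $p_g-2$,
which is one of the following:
\begin{enumerate}
\item $S\cong\PP^2$, with $p_g=3$ or $p_g=6$;
\item $S\cong\FF_d$, with $p_g\geq\max\{d+4,\,2d-2\}$ and $p_g-d$ even;
\item the cone over a rational normal curve of degree $d=p_g-2$, with minimal
 resolution $\FF_d$ and with $4\leq p_g\leq6$.
\end{enumerate}
\end{MainTheorem}

We know of two earlier proofs in positive characteristic.
Both study a general canonical curve, which may be singular.
The first \cite[Sections 1--4]{L1} starts from results of Ekedahl \cite{Ek}
on linear systems.
It excludes a birational canonical map by means of Jouanolou's Bertini theorem,
the Clifford theorem of Eisenbud, Koh and Stillman for singular curves, and a
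lemma on theta characteristics of singular hyperelliptic curves.
The second \cite[Theorem 1.4 and Section 3]{L2} also relies on Bertini and Clifford,
and it obtains base point freeness from Ekedahl's vanishing theorem.
\medskip

We replace all of this by the chain of inequalities
$$
3p_g-3\,\leq\,\dim V^2\,\leq\,h^0(2K_X)\,\leq\,K_X^2+p_g+1\,,
$$
where $V^2$ is spanned by the products of two canonical forms and the canonical
image is assumed to be a surface.
The first inequality comes from projecting from a point, and the last from the
connectedness of an arbitrary canonical divisor.
The outer terms give Noether's inequality.
In the case of equality the projections are birational, so that $S$ is rational.
Thus the canonical map has degree at least $2$, which leaves no room for base points.

The second simplification concerns the bounds $p_g\geq2d-2$ and $p_g\leq6$.
In \cite[Section 4]{L1} they are read off from a global equation of the double
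cover, with extra cases in characteristic $2$.
Here they follow from the adjunction formula for one curve on $X$.
Apart from textbook surface theory, the proof quotes only del Pezzo's list of
surfaces of minimal degree, as the earlier proofs do.
It is complete at the end of Section \ref{sec:classification}.
\medskip

The remaining sections reprove the other principal results of \cite{L1}.
Every case of the Main Theorem occurs, and in characteristic $2$ it occurs with
separable and with inseparable canonical map (Theorem \ref{existence}).
The inseparable covers deform to separable ones (Theorem \ref{deformation}),
and Horikawa surfaces lift to characteristic zero (Theorem \ref{lifting}).
For this we need neither foliations nor the openness of Du Val singularities in
families.
We also repair the proof that the canonical double cover has a global equation,
see Remark \ref{gap}.
\medskip

Most of the ingredients are classical.
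The bound on $\dim V^2$ is Castelnuovo's, and proofs by successive projections
appear in \cite{HK} and \cite[Theorem 2.8]{BW}.
Comparing quadrics with bicanonical sections is a standard method for complex
surfaces, see \cite{Re}.
Adjunction on a horizontal curve of a genus $2$ pencil is used by Beauville
\cite[Lemme 5.3]{Be}, and in \cite[Theorem 1.1]{L2}, when the canonical image is a curve.
Our contribution is to observe that these elementary arguments suffice in every
characteristic.
Further borrowed steps are credited where they occur.

\section{Quadrics and connected divisors}

We work over an algebraically closed field $k$ of arbitrary characteristic.
The degree of a generically finite map is the degree of the extension of function
fields, whether separable or not.
A projective variety is \emph{non-degenerate} if it lies in no hyperplane.

\begin{Lemma}[Castelnuovo]\label{quadrics}
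Let $S\subseteq\PP^{r-1}$ be an integral non-degenerate surface.
Let $V$ and $V^2$ be the parts of degree $1$ and $2$ of its homogeneous coordinate ring.
Then $\dim V^2\geq3r-3$.
If equality holds, then $S$ is rational.
\end{Lemma}

\begin{proof}
We use induction on $r$. If $r=3$, then $S=\PP^2$ and $\dim V^2=6$.

Let $r\geq4$ and choose a smooth point $P\in S$.
Write $V=W\oplus kt$, where $W$ consists of the forms vanishing at $P$.
Then $W$ generates the homogeneous coordinate ring of the projection
$S'\subseteq\PP^{r-2}$ of $S$ from $P$.
This projection is a surface, for otherwise $S$ would be a union of lines through
$P$ and would lie in its tangent plane at $P$.
The map
$$
V^2\,\to\,\OO_{S,P}/\mm_P^2\,,\qquad q\,\mapsto\,q/t^2
$$
is surjective, already on $tV$, and its kernel $N$ contains $W^2$.
By induction,
$$
\dim V^2\,=\,\dim N+3\,\geq\,\dim W^2+3\,\geq\,3r-3\,.
$$
If equality holds, then $S'$ is rational and $N=W^2$.
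As $r\geq4$, some non-zero $u\in W$ vanishes on the tangent plane at $P$.
Then $tu\in N=W^2$, and so $t/u=tu/u^2$ lies in $k(S')$.
Hence $k(S)=k(S')(t/u)=k(S')$.
\end{proof}

The next lemma goes back to Franchetta and Ramanujam, see \cite{Ra} and \cite{Bo}.
We include the usual proof to show that the characteristic plays no role.

\begin{Lemma}\label{connected}
Let $D$ be an effective nef divisor with $D^2>0$ on a smooth projective surface.
\begin{enumerate}
\item If $D=A+B$ with $A$ and $B$ effective and non-zero, then $A\cdot B>0$.
\item We have $h^0(\OO_D)=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $A=\alpha D+N$ with $N\cdot D=0$.
Since $D$ is nef, $0\leq\alpha\leq1$.
By the Hodge index theorem,
$A\cdot B=\alpha(1-\alpha)D^2-N^2$ is positive unless $N\equiv0$ and $\alpha\in\{0,1\}$.
In that case $A$ or $B$ would be numerically trivial, which is impossible.

For (2), we build up $D$ from one integral component.
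If $0<A<D$, then (1) provides an integral curve $C\leq D-A$ with $A\cdot C>0$.
The sequence
$0\to\OO_C(-A)\to\OO_{A+C}\to\OO_A\to0$
shows that $h^0(\OO_{A+C})\leq h^0(\OO_A)$.
\end{proof}

On the Hirzebruch surface $\FF_d$, let $\Gamma$ be a fibre of the ruling and
$\Delta$ a section with $\Delta^2=-d$.
For a proof of the following theorem in arbitrary characteristic see \cite{EH}.

\begin{Theorem}[del Pezzo]\label{delpezzo}
An integral non-degenerate surface $S\subseteq\PP^{r-1}$ has degree at least $r-2$.
If equality holds, then there is a birational morphism $\nu:T\to S$, given by a
complete linear system $|H|$, of one of the following types:
\begin{enumerate}
\item $T=\PP^2$, and $H$ is a line ($r=3$) or a conic ($r=6$);
\item $T=\FF_d$ and $H=\Delta+(a+d)\Gamma$, with $a\geq1$;
\item $T=\FF_d$ and $H=\Delta+(a+d)\Gamma$, with $a=0$ and $d\geq2$.
\end{enumerate}
In the last two cases $r=2a+d+2$.
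In the first two cases $\nu$ is an isomorphism.
In the third, it is the minimal resolution of the cone over a rational normal
curve of degree $d$.
\end{Theorem}

\section{Noether's inequality and the case of equality}

Let $X$ be a minimal surface of general type, so that $K:=K_X$ is nef and $K^2>0$.
If $p_g\geq3$, we denote by $\phi$ the canonical map and by
$S\subseteq\PP^{p_g-1}$ its image.
We choose a sequence of blow-ups $\sigma:\tilde X\to X$ such that
$$
|\sigma^*K|\,=\,|M|+Z\,,
$$
where $|M|$ has no base points and $Z$ is the fixed part.

\begin{Theorem}[Noether's inequality]\label{noether}
We have $K^2\geq2p_g-4$.
If $p_g\geq3$ and $S$ is a curve, then $K^2\geq2p_g-2$.
\end{Theorem}

\begin{proof}
There is nothing to prove for $p_g\leq2$.

If $S$ is a curve, we use the classical argument, cf.\ \cite[Theorem VII.3.1]{BHPV}.
The degree $\delta$ of $S$ is at least $p_g-1\geq2$.
Let $F$ be the push-forward to $X$ of a general fibre of the morphism from
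$\tilde X$ to the normalisation of $S$.
Then $F$ is nef, effective and non-zero, and $K\equiv\delta F+\sigma_*Z$.
The Hodge index theorem gives $K\cdot F>0$.
If $K\cdot F=1$, then $F^2$ is odd by adjunction, and we get the contradiction
$K\cdot F\geq\delta F^2\geq2$.
Therefore $K^2\geq\delta\,K\cdot F\geq2p_g-2$.

If $S$ is a surface, take any $D\in|K|$.
By adjunction, $\omega_D\cong\OO_D(2K)$ and $\chi(\OO_D)=-K^2$.
Duality and Lemma \ref{connected} yield $h^0(\omega_D)=h^1(\OO_D)=K^2+1$.
The homogeneous coordinate ring of $S$ is the subring of the canonical ring
generated by $V=H^0(K)$.
From Lemma \ref{quadrics} and the sequence
$0\to\OO_X(K)\to\OO_X(2K)\to\omega_D\to0$ we obtain
\begin{equation}\label{chain}
3p_g-3\,\leq\,\dim V^2\,\leq\,h^0(2K)\,\leq\,p_g+K^2+1\,,
\end{equation}
and so $K^2\geq2p_g-4$.
\end{proof}

\begin{Definition}
We call $X$ a \emph{Horikawa surface} if $K^2=2p_g-4$.
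\end{Definition}

\begin{Theorem}\label{degreetwo}
If $X$ is a Horikawa surface, then $p_g\geq3$ and $|K|$ has no base points.
Moreover, $S$ is a surface of degree $p_g-2$, and $\phi$ has degree $2$.
\end{Theorem}

\begin{proof}
From $K^2>0$ we get $p_g\geq3$, and $S$ is a surface by Theorem \ref{noether}.
Equality holds throughout (\ref{chain}), so $S$ is rational by Lemma \ref{quadrics}.
As $X$ is not rational, $\deg\phi\geq2$.
Since $\sigma^*K$ and $M$ are nef,
$$
2p_g-4\,=\,K^2\,\geq\,\sigma^*K\cdot M\,=\,M^2+M\cdot Z\,\geq\,M^2
\,=\,\deg\phi\cdot\deg S\,\geq\,2(p_g-2)\,.
$$
Hence $\deg\phi=2$, $\deg S=p_g-2$ and $M\cdot Z=0$.
Lemma \ref{connected}, applied to $M+Z$, forces $Z=0$.
Thus $|\sigma^*K|$ has no base points, and neither has $|K|$.
\end{proof}

\section{The classification}\label{sec:classification}

We recall two standard facts, see \cite{Ar1} and \cite{Mu}.
The morphism from $X$ to its canonical model $\Xcan$ contracts exactly the curves
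$C$ with $K\cdot C=0$.
If a birational morphism $\rho:X\to Y$ onto a normal projective surface contracts
only such curves, then $Y$ has at worst Du Val singularities and
$\omega_X\cong\rho^*\omega_Y$.

A finite flat morphism $\pi:Y\to T$ of degree $2$ determines a divisor class $L$
on $T$ through the exact sequence
\begin{equation}\label{extension}
0\,\to\,\OO_T\,\to\,\pi_*\OO_Y\,\to\,\OO_T(-L)\,\to\,0\,.
\end{equation}

By Theorem \ref{degreetwo}, the canonical image of a Horikawa surface appears in
Theorem \ref{delpezzo}, with $r=p_g$. We keep the notation of that theorem.

\begin{Theorem}\label{classification}
The canonical morphism of a Horikawa surface factors as
$$
X\,\stackrel{\rho}{\longrightarrow}\,Y\,\stackrel{\pi}{\longrightarrow}\,
T\,\stackrel{\nu}{\longrightarrow}\,S\,,
$$
where $Y$ is a partial resolution of $\Xcan$ with at worst Du Val singularities,
$\rho$ is its minimal resolution, and $\pi$ is finite and flat of degree $2$
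with $L=H-K_T$.
If $S$ is smooth, then $Y=\Xcan$.
One of the following holds:
\begin{enumerate}
\item $S\cong\PP^2$, and $(p_g,\deg L)$ is $(3,4)$ or $(6,5)$;
\item $S\cong\FF_d$, where $p_g\geq\max\{d+4,\,2d-2\}$ and $p_g-d$ is even;
\item $S$ is the cone over a rational normal curve of degree $d=p_g-2$,
 $T=\FF_d$ and $4\leq p_g\leq6$.
\end{enumerate}
In the last two cases, $L=3\Delta+\frac12(p_g+2+3d)\Gamma$.
\end{Theorem}

\begin{proof}
\emph{Step 1: the map $\psi:=\nu^{-1}\circ\phi$ is a morphism}
(cf.\ \cite[Lemma 1.5]{Hor}).
Only the cone needs an argument, so let $H=\Delta+d\Gamma$ with $d\geq2$.
Choose a sequence of blow-ups $\tau$ such that $\psi':=\psi\circ\tau$ is a morphism.
The divisors $F=\tau_*\psi'^*\Gamma$ form a pencil without fixed components, and
$$
K\,\sim\,dF+\tau_*\psi'^*\Delta\,,\qquad K\cdot F\,=\,2H\cdot\Gamma\,=\,2\,.
$$
Thus $0\leq dF^2\leq2$.
As $F^2$ is even by adjunction, $F^2=0$.
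So the pencil has no base points, and together with $\phi$ it defines a morphism
$X\to S\times\PP^1$.
Now $\nu$ maps each fibre of $\FF_d$ isomorphically onto a line.
Hence $\nu$ and the ruling embed $\FF_d$ as a closed subvariety of $S\times\PP^1$.
Our morphism lands in this subvariety and extends $\psi$.

\emph{Step 2: the double cover.}
Let $\psi=\pi\circ\rho$ be the Stein factorisation.
Since $K\sim\psi^*H$, every curve contracted by $\rho$ has degree zero against $K$.
The converse holds if $H$ is ample, that is, if $S$ is smooth.
This proves the assertions on $Y$ and shows that $\omega_Y\cong\pi^*\OO_T(H)$.
The finite morphism $\pi$ is flat, because $T$ is smooth and the normal surface
$Y$ is Cohen--Macaulay.
For $\mathcal E=\pi_*\OO_Y$, duality for $\pi$ reads
$$
\mathcal E\otimes\OO_T(H)\,\cong\,\pi_*\omega_Y\,\cong\,\mathcal E^\vee\otimes\omega_T\,.
$$
Taking determinants gives $2H-L\sim2K_T+L$.
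Since $\operatorname{Pic}T$ has no torsion, $L=H-K_T$.
The listed values of $L$ follow, using $K_{\FF_d}=-2\Delta-(d+2)\Gamma$ and
$p_g=2a+d+2$ when $T=\FF_d$.

\emph{Step 3: the bound on $d$.}
Let $T=\FF_d$, and choose a component $C$ of $\psi^*\Delta$ that maps onto $\Delta$.
Let $m$ be its multiplicity in $\psi^*\Delta$ and $e$ its degree over $\Delta$.
From $\psi_*\psi^*\Delta=2\Delta$ we get $me\leq2$.
By the projection formula,
$$
K\cdot C\,=\,eH\cdot\Delta\,=\,ea\qquad\text{and}\qquad
mC^2\,\leq\,\psi^*\Delta\cdot C\,=\,-ed\,.
$$
Adjunction gives $-2\leq K\cdot C+C^2\leq e(a-d/m)$.
Hence $a-d/m\geq-2$, that is,
\begin{equation}\label{bound}
d\,\leq\,m(a+2)\,\leq\,2a+4\,.
\end{equation}
As $p_g=2a+d+2$, this says that $p_g\geq2d-2$.
If $S$ is smooth, then $a\geq1$, so $p_g-d$ is even and at least $4$.
If $S$ is a cone, then $a=0$ and $2\leq d\leq4$, so $4\leq p_g\leq6$.
\end{proof}

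This completes the proof of the Main Theorem.

\section{An equation for the double cover}

Call a pair $(T,H)$ from Theorem \ref{delpezzo} \emph{admissible} if $T=\PP^2$ or
$d\leq2a+4$.
These are exactly the pairs allowed by Theorem \ref{classification}.
We put $L=H-K_T$.
For $f\in H^0(L)$ and $g\in H^0(2L)$, we let $Y_{f,g}$ be the flat double cover of
$T$ defined in the total space of $\OO_T(L)$ by
$$
z^2+fz+g\,=\,0\,,
$$
where $z$ is the tautological section.

If $T=\FF_d$, we have $L=3\Delta+(a+2d+2)\Gamma$.
We set $\ell:=L\cdot\Delta=a-d+2$, so that admissibility means $2\ell+d\geq0$.
Pushing forward along the ruling gives, for $n\geq0$,
\begin{equation}\label{cohomology}
H^i(\FF_d,\,n\Delta+b\Gamma)\,=\,\bigoplus_{j=0}^n H^i(\PP^1,\,\OO(b-jd))\,.
\end{equation}

\begin{Proposition}\label{equation}
The cover $Y\to T$ of Theorem \ref{classification} is isomorphic to some $Y_{f,g}$.
\end{Proposition}

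\begin{proof}
It suffices to split (\ref{extension}), since $-g$ and $-f$ are then the components
of the multiplication $\OO_T(-2L)\to\OO_T\oplus\OO_T(-L)$.
The extension class lies in $H^1(T,L)$, which vanishes for $T=\PP^2$.

Let $T=\FF_d$. By (\ref{cohomology}) we have $H^1(L-\Delta)=0$, so
$H^1(T,L)$ injects into $H^1(\Delta,\OO(\ell))$.
We may therefore assume $\ell<0$, and it is enough to split the restriction of
(\ref{extension}) to $\Delta$.
Now $d>a+2$, so (\ref{bound}) forces $m=2$ and hence $e=1$.
Thus $C\to\Delta$ is finite and birational, and so is an isomorphism.
Restriction of functions to $C$ gives a map
$\pi_*\OO_Y=\psi_*\OO_X\to\psi_*\OO_C=\OO_\Delta$ sending $1$ to $1$.
It induces the required splitting.
\end{proof}

\begin{Remark}\label{gap}
In the arXiv version of \cite{L1} dated October 26, 2007, the splitting in
characteristic $2$ is deduced from Lemma 3.6 there, which asserts $H^1(T,L)=0$.
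By (\ref{cohomology}), this vanishing fails when $\ell\leq-2$.
For example, the cone with $p_g=6$ has $L=3\Delta+10\Gamma$ on $\FF_4$, and $h^1(L)=1$.
Proposition \ref{equation} shows that the splitting holds nevertheless.
\end{Remark}

\section{Separable and inseparable canonical maps}

A singular point of a surface in a smooth threefold is a \emph{node} if the
quadratic term of its equation defines a smooth conic.
Nodes are Du Val singularities of type $A_1$.
In local coordinates $w,x,t$, and in every characteristic, we obtain a node from
any quadratic term
\begin{equation}\label{node}
w^2+x\cdot\mu(w,x,t)\,,\qquad
\text{$\mu$ linear with non-zero coefficient of $t$.}
\end{equation}
We call a surface \emph{nodal} if it is smooth apart from nodes.
The following dimension count is a variant of the Bertini theorem for inseparable
covers in \cite[Section 2]{L2}.

\begin{Lemma}\label{nodal}
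Let $(T,H)$ be admissible.
The pairs $(f,g)$ for which $Y_{f,g}$ is nodal form an open set.
For every $f$, the surface $Y_{f,g}$ is nodal for general $g$.
\end{Lemma}

\begin{proof}
Call a singular point \emph{bad} if it is not a node.
Smoothness of a conic is an open condition, so the bad points form a closed subset
of the family of all $Y_{f,g}$.
This family is proper over the space of pairs $(f,g)$, which proves openness.

Now fix $f$.
Put $U=T\setminus\Delta$ if $T=\FF_d$ and $\ell\leq0$, and $U=T$ otherwise.
In the latter case $L$ is very ample.
In the former, $L$ is the sum of the very ample class $\Delta+(d+1)\Gamma$ and the
class $2\Delta+(a+d+1)\Gamma$, which has no base points in $U$.
So for every $P\in U$ the sections of $L$ surject onto $\OO_P/\mm_P^2$.
Taking products, we see that those of $2L$ surject onto $\OO_P/\mm_P^3$.

Let $Q$ be a point of the total space of $\OO_T(L)$ above $P\in U$.
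Trivialise $L$ near $P$ and put $w=z-z(Q)$.
The equation becomes $w^2+f'w+g'$, where $f'$ is fixed and $g'$ takes every value
modulo $\mm_P^3$ as $g$ varies.
For $Q$ to be a singular point, we need $f'\in\mm_P$ and $g'\in\mm_P^2$.
The latter imposes three independent conditions on $g$.
Choose local coordinates $x,t$ at $P$ such that the linear term of $f'$ is a
multiple of $x$.
Then $g'\equiv xt \bmod \mm_P^3$ gives a node by (\ref{node}).
Hence the set of $g$ for which $Q$ is bad has codimension at least $4$.
As $Q$ varies in a threefold, there is no bad point above $U$ for general $g$.

It remains to treat the points above $\Delta$ when $\ell\leq0$.
Having no bad point there is again an open condition, so one suitable $g$ is enough.
Use the standard charts of $\FF_d$, with base coordinate $t$ and fibre coordinate
$x$ vanishing on $\Delta$.
According to (\ref{cohomology}), write $f=\sum f_i(t)x^i$ and $g=\sum g_i(t)x^i$,
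where $f_i$ and $g_i$ are sections of $\OO_{\PP^1}(\ell+id)$ and
$\OO_{\PP^1}(2\ell+id)$.
Then $f_0$ and $g_0$ are constants, and both vanish if $\ell<0$.
At a point of $Y_{f,g}$ above $\Delta$, the coordinate $z$ equals a root $c$ of
$z^2+f_0z+g_0$; in particular $c=0$ if $\ell<0$.
With $w=z-c$, the equation is
$$
w^2+(2c+f_0)w+x\,(cf_1+g_1+wf_1)\quad\bmod x^2\,.
$$
Since $2\ell+d\geq0$, we can choose $g_1$ such that, for each root $c$, the section
$cf_1+g_1$ of $\OO_{\PP^1}(2\ell+d)$ is non-zero and has only simple zeros.
A singular point above $\Delta$ lies over one of these zeros, and its quadratic
term has the form (\ref{node}).
\end{proof}

\begin{Theorem}\label{existence}
Let $(T,H)$ be admissible and $Y_{f,g}$ nodal.
Then its minimal resolution $X$ is a Horikawa surface with canonical morphism
$X\to Y_{f,g}\to T\to S$.
Consequently, every case of Theorem \ref{classification} occurs in every
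characteristic.
In characteristic $2$, each case occurs both with separable and with inseparable
canonical map.
\end{Theorem}

\begin{proof}
The surface $Y_{f,g}$ is normal, and it is connected because $H^0(-L)=0$.
By adjunction, its dualising sheaf is the pull-back of $K_T+L=H$.
As its singularities are Du Val, $K_X$ is the pull-back of $H$ as well.
So $K_X$ is nef, and
$$
H^0(K_X)\,=\,H^0(H)\oplus H^0(K_T)\,=\,H^0(H)\,,\qquad
K_X^2\,=\,2H^2\,=\,2h^0(H)-4\,>\,0\,.
$$
This proves the first assertion, and Lemma \ref{nodal} gives the second.
In characteristic $2$, the cover is inseparable if and only if $f=0$.
Since $H^0(L)\neq0$, Lemma \ref{nodal} provides both kinds.
\end{proof}

\begin{Theorem}\label{deformation}
Let $X$ be a Horikawa surface in characteristic $2$ with inseparable canonical map,
and let $Y$ be as in Theorem \ref{classification}.
Then $Y$ is the fibre over $0$ of a flat projective family over an open subset of
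$\mathbb A^1$, all of whose other fibres are the corresponding models of Horikawa
surfaces with separable canonical map, the same $p_g$ and the same canonical image.
\end{Theorem}

\begin{proof}
By Proposition \ref{equation}, $Y=Y_{0,g}$ for some $g$.
Choose a nodal $Y_{f,h}$ with $f\neq0$, and consider the family
$Y_{\lambda f,\;g+\lambda(h-g)}$ with $\lambda\in\mathbb A^1$.
By Lemma \ref{nodal}, all but finitely many members are nodal.
Discard the non-zero exceptional values of $\lambda$ and apply Theorem \ref{existence}.
\end{proof}

\section{Lifting over the Witt ring}

Let $k$ have characteristic $p>0$, let $W=W(k)$ be its Witt ring, and let $\Omega$
be an algebraic closure of the field of fractions of $W$.
As in \cite[Section 7]{L1}, we lift the equation of the double cover and then use
Artin's theorem on simultaneous resolution \cite{Ar2}, in the following form.
If the geometric fibres of a flat projective family over $W$ are normal surfaces
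with at worst Du Val singularities, then after a finite extension of $W$ there is a
smooth proper algebraic space whose geometric fibres are their minimal resolutions.
We control the singularities of the generic fibre by choosing a general lift.

\begin{Theorem}\label{lifting}
The canonical model of a Horikawa surface $X$ over $k$ lifts to a flat projective
scheme over $W$.
The surface $X$ itself lifts to a smooth proper algebraic space over a finite,
possibly ramified, extension of $W$.
\end{Theorem}

\begin{proof}
Write $Y=Y_{f,g}$.
The surface $T$ and all its line bundles have standard models over $W$.
Their modules of global sections have monomial bases, so they are free and commute
with base change.
Lift $f$ to a section $\tilde f$ over $W$.
The lifts of $g$ form a coset of $pW^N$ in $H^0(T_W,2L)\cong W^N$.
Such a coset is a product of infinite sets, hence Zariski dense in $\Omega^N$.
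By Lemma \ref{nodal} over $\Omega$, there is a lift $\tilde g$ such that the flat
double cover $\mathcal Y:=Y_{\tilde f,\tilde g}$ of $T_W$ has nodal geometric generic fibre.
Artin's theorem applies to $\mathcal Y$ and gives the lift of $X$.

Since $H$ is globally generated, the $W$-algebra
$$
R\,=\,\bigoplus_{n\geq0}H^0(\mathcal Y,\,n\pi^*H)
\,=\,\bigoplus_{n\geq0}\bigl(H^0(T_W,nH)\oplus H^0(T_W,nH-L)\bigr)
$$
is finitely generated.
The right-hand side shows that $R$ is free over $W$ and that
$R\otimes_Wk=\bigoplus_nH^0(Y,\omega_Y^{\otimes n})$, which is the canonical ring of $X$.
Thus $\operatorname{Proj}R$ lifts $\Xcan$.
\end{proof}

\end{document}
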